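# Driven Morse Oscillator: Universal Thresholds for Multi-photon Dissociation of High Vibrational Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissociation of highly excited levels of a deep Morse well by a laser pulse is reduced, with a proved error bound, to a scalar delay equation. The dipole function enters that equation only through one number. Threshold curves for different couplings therefore coincide after an explicit rescaling. The scale factor between the dipolar and exponential couplings is found in closed form, and it diverges at exactly one frequency.

## 1 Introduction

Ting [1] computed the critical amplitudes for dissociation of the vibrational levels of nitrogen oxide (NO) in a Morse model. A dipolar and an exponential coupling gave similar curves apart from a scaling parameter, and the agreement was better for high levels. The conclusion that the thresholds are robust rested on these numerical examples. The scaling parameter was not determined.

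Goggin and Milonni [2] estimated thresholds from classical resonance overlap, and Sethi and Keshavamurthy [3] studied the phase-space barriers numerically. The work closest to ours is the Kepler map of Casati, Guarneri and Shepelyansky [4], its Morse analogue by Graham and Höhnerbach [5], and the quantum-defect theory of Giusti-Suzor and Zoller [6]. To these authors belongs the picture used here: the field acts only during brief collisions, which are separated by long free flights. Their derivations are formal and give no error bounds. Rigorous work has treated other questions, such as decay in weak fields [7] and complete ionisation at infinite time [8].

In this paper we prove the robustness found in [1] for high levels of a deep well and for a whole class of couplings. The result is not perturbative in the kick received at a collision. The numbers of photons and of collisions may both grow with the depth of the well. Interference between collisions is retained, and no non-resonance condition is imposed. To our knowledge this is the first derivation of a Kepler-type reduction of the driven Morse oscillator with a controlled error.

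## 2 Model

In the units of [1] the wave function obeys

$$i\partial_t\psi=(h-U)\psi,\qquad h=-\frac{\partial_x^2}{2\lambda}+\lambda V,\qquad V=\tfrac12e^{-2x}-e^{-x},$$

$$U=g\,\mu(x)f(t/T)\cos(\Omega t+\vartheta),\qquad g=\lambda A\Omega/2. \tag{1}$$

Here $A$ is the field amplitude and $\Omega>0$ the frequency. For NO, $\lambda=55.04$.

The envelope $f:\mathbb R\to[0,1]$ vanishes outside $[0,1]$ and has a Lipschitz derivative. The envelope in [1] is $f(s)=\sin^22\pi s$. The dipole function $\mu$ is real and smooth, each $\mu^{(j)}$ is $O(e^{-0.9x})$ as $x\to+\infty$, and $\mu=o(e^{-2x})$ as $x\to-\infty$. The coupling $\mu=x$ is treated in Section 3.5.

The molecule starts in level $n$, which is described by the following quantities.

| quantity | definition |
|---|---|
| distance from the top of the well | $\kappa_n=\lambda-n-\frac12>0$ |
| energy | $E_n=-\kappa_n^2/2\lambda$ |
| vibrational frequency | $\delta=\kappa_n/\lambda$ |
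| binding energy in photons | $N=\lvert E_n\rvert/\Omega$ |

Let $P_{\rm diss}$ be the population of the continuum after the pulse. This population later leaves every region $x<L$, so the two definitions of dissociation in [1] agree after the pulse.

The classical orbit of zero energy is $X(q)=\ln\frac{1+q^2}{2}$, where $q$ is the time since the collision with the wall. Define its Melnikov integral

$$\hat\mu=\int_{-\infty}^\infty\mu(X(q))\cos\Omega q\,dq. \tag{2}$$

For functions of time write $\tilde G(z)=\int e^{izt}G(t)\,dt$. Let $\mathcal Z$ be the causal operator that multiplies $\tilde G$ by

$$Z(z)=-\exp\big(2\pi i\lambda-2\pi\sqrt{2\lambda z}\big),\qquad \operatorname{Im}z>0,$$

with the principal root. This operator delays a wave of negative energy by its vibrational period and removes waves of positive energy. Put

$$c_0(t)=(\delta/2\pi)^{1/2}e^{-iE_nt},\qquad \Phi(t)=k f(t/T)\cos\Omega t.$$

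The reduced equation for the waves entering and leaving the collision is

$$c_{\rm out}=e^{i\Phi}c_{\rm in},\qquad c_{\rm in}=c_0+\mathcal Z(c_{\rm out}-c_0), \tag{3}$$

with both waves equal to $c_0$ before the pulse. Its dissociation probability is

$$\mathcal P(k)=\frac1{2\pi}\int_0^\infty|\tilde Y(E)|^2dE,\qquad Y=c_{\rm out}-c_{\rm in}. \tag{4}$$

The function $\mathcal P$ depends on $\lambda,n,\Omega,T$ and $f$, but not on $\mu$.

## 3 Analytical results

**Theorem.** *There is an absolute constant $\eta>0$ with the following property. Fix $\Omega$, $f$ and $\mu$. For large $\lambda$ and*

$$|E_n|\le\lambda^\eta,\qquad 0\le g\le\lambda^\eta,\qquad \lambda^{1/2-\eta}\le T\le\lambda^{1/2+\eta}, \tag{5}$$

*one has, uniformly in $n$, $g$, $T$ and $\vartheta$,*

$$\big|P_{\rm diss}-\mathcal P(g|\hat\mu|)\big|\le\epsilon:=C\lambda^{-1/30}.$$

Let $A_c(p)$ be the least amplitude with $P_{\rm diss}\ge p$, and $k_c(p)$ the least $k\geq0$ with $\mathcal P\ge p$. The criterion of [1] is $p=0.05$. If $\hat\mu\neq0$ and $k_c(p+\epsilon)\le\lambda^\eta|\hat\mu|$, the theorem gives

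$$k_c(p-\epsilon)\le\tfrac12\lambda\Omega\,|\hat\mu|\,A_c(p)\le k_c(p+\epsilon). \tag{6}$$

Thus $|\hat\mu|A_c$, as a function of $n$, is independent of the coupling up to a vanishing change of the criterion. Since the whole curve $P_{\rm diss}(A)$ is approximated, multiple critical amplitudes are covered as well. Section 3.4 shows that thresholds do occur in the range (5).

Below, $P\preceq Q$ means $P\le C\lambda^{c\eta}Q$ with $c$ an absolute constant. *Negligible* means $O(\lambda^{-j})$ for every $j$. We set $\sigma=1/T$ and $\|G\|_\sigma=\|e^{-\sigma t}G\|_{L^2(dt)}$. We shall repeatedly use

$$|Z(z)|\le\exp\big(-\pi\operatorname{Im}z\,\sqrt{2\lambda/|z|}\big), \tag{7}$$

which follows from $\operatorname{Re}\sqrt z\ge\operatorname{Im}z/(2\sqrt{|z|})$.

### 3.1 Collision series

With $D=c_{\rm out}-c_0$, Eq. (3) reads $D=G_0+e^{i\Phi}\mathcal ZD$, where $G_0=(e^{i\Phi}-1)c_0$. Because $|Z|<1$, it has at most one solution of finite norm. Set $G_{r+1}=e^{i\Phi}\mathcal ZG_r$.

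**Lemma 1.** *Let $\Phi$ be any real function supported in $[-C,T+C]$. Suppose $|\Phi^{(i)}|\le C_iK$ for $1\le i\le j$, where $j\ge2$ and $K\ge1+|E_n|$. Put $B=\sqrt{\delta T}$ and $Q=1+T\sqrt{K/\lambda}$. Then*

$$\|\partial_t^jG_r\|_\sigma\le C_jB\,[K(r+1)]^j,\qquad \|G_r\|_\sigma\le C_jB\big(r^{-3j/4}+e^{-c_jr^{1/8}/Q}\big).$$

*Proof.* The operator $\mathcal Z$ is a contraction and commutes with $\partial_t$. Leibniz's rule gives

$$\|\partial_t^jG_{r+1}\|_\sigma\le\|\partial_t^jG_r\|_\sigma+C_j\sum_{i<j}K^{j-i}\|\partial_t^iG_r\|_\sigma .$$

The first bound follows by induction on $j$.

The norms $\|G_r\|_\sigma$ do not increase with $r$. Suppose $\|G_R\|_\sigma>BR^{-3j/4}$. For $r\le R$ the first bound then gives $\|\partial_t^jG_r\|_\sigma\le C_j(KR^{7/4})^j\|G_r\|_\sigma$. Hence half of the spectral mass of $e^{-\sigma t}G_r$ lies in $|E|\le C_jKR^{7/4}$. By (7), each of these steps reduces the norm by a factor $1-c_j/(QR^{7/8})$. Multiplying $R$ such factors gives the second bound. ∎

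So $D=\sum_rG_r$ solves (3). In the range (5) take $K=2\lambda^\eta$, and define

$$r_0=(Q\lambda^\eta)^8,\qquad M=Kr_0\lambda^\eta,\qquad\text{so that } r_0,\ M,\ B\preceq1 .$$

For $r\ge r_0$ the exponential in Lemma 1 is at most $C_jr^{-3j/4}$. This has two consequences.

First, if the hypothesis holds for all $j$, interpolation between the two bounds gives

$$\|\partial_t^jD\|_\sigma\preceq C_j(Kr_0)^j. \tag{8}$$

Second, if two phases differ by at most $\epsilon_1\le1$, their $r$th terms differ by at most $C(r+1)B\epsilon_1$. We sum this up to $r=r_0+\epsilon_1^{-2/5}$ and use Lemma 1 with $j=2$ for the tails. Since $Y=(1-\mathcal Z)D$ is supported in the pulse,

$$\|Y\|_{L^2}\preceq1,\qquad\|Y-Y'\|_{L^2}\preceq\epsilon_1^{1/5}, \tag{9}$$

where $Y'$ belongs to the second phase.

### 3.2 Eigenfunctions and matrix elements

With $y=2\lambda e^{-x}$ and $\kappa^2=-2\lambda E$, the solution of $hu=Eu$ that decays under the wall is the Whittaker function

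$$u_E=\left[\frac{4\pi\lambda}{\Gamma(\lambda+\frac12+\kappa)\Gamma(\lambda+\frac12-\kappa)}\right]^{1/2}y^{-1/2}W_{\lambda,\kappa}(y).$$

The standard Morse eigenfunction expansion takes the form $\int|u_E\rangle\langle u_E|\,d\rho(E)=1$. The Laguerre norms give $\rho$ an atom $\kappa_n/2\pi\lambda$ at each $E_n$. The asymptotics as $y\to0$ give

$$d\rho=\frac{\sinh2\pi s}{\cosh2\pi s+\cos2\pi\lambda}\,\frac{dE}{2\pi},\qquad s=\sqrt{2\lambda E},\quad E>0. \tag{10}$$

Comparing residues and boundary values shows that, on $E\ge E_0$, $\rho$ is the measure of the Herglotz function

$$m(z)=\frac i2\,\frac{1+Z(z)}{1-Z(z)}.$$

We extend $\rho$ below $E_0$ by this formula. From $\rho([E-\sigma,E+\sigma])\le2\sigma\operatorname{Im}m(E+i\sigma)$ and (7),

$$\rho([-2M,2M])\preceq1,\qquad\sup_{\operatorname{Im}z=\sigma}\int_{|E|\le M}\frac{d\rho(E)}{|E-z|}\preceq1. \tag{11}$$

Put $\ell=\lambda^{3/10}$ and $\nu(x)=e^{-0.9x}+e^{-2x}$. The next lemma is a quantitative form of the correspondence between matrix elements and classical Fourier components.

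**Lemma 2.** *Let $|E|,|E'|\le2M$. Let $G$ be supported in $[-2,X(\ell)+1]$, with $|G|+|G'|\le Ce^{-0.9x}$. Then*

$$\Big|\langle u_{E'},Gu_E\rangle-\int G(X(q))e^{i(E-E')q}dq\Big|\preceq\lambda^{-1/3}.$$

*Moreover $\|\nu u_E\|_{L^2(x<-1)}$ is negligible.*

*Proof.* Write $u_E''=\lambda^2Fu_E$ with $F=2V-2E/\lambda$. The inner turning point is $x_E=-\ln2+O(E/\lambda)$. Define $\zeta$ by $\frac23\zeta^{3/2}=\int_x^{x_E}\sqrt F\,dx$.

By Olver's theorem [9, Ch. 11, Theorem 3.1], the decaying solution is proportional to

$$2\sqrt\pi\,\lambda^{1/6}(\zeta/F)^{1/4}\operatorname{Ai}(\lambda^{2/3}\zeta).$$

The error, relative to the envelope of Ai, is $O(\lambda^{-1})$ times the variation of the error-control function. That variation is $O(1+q)$ on $x\le X(q)$, for $0\le q\le2\ell$.

To find the constant of proportionality, let $x\to-\infty$. Then $W_{\lambda,\kappa}\sim y^\lambda e^{-y/2}$, and

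$$\lambda\int_x^{x_E}\sqrt F\,dx=\lambda(e^{-x}+x-1-\ln2)-E+O(E^2/\lambda)+o(1).$$

By Stirling's formula the product of Gamma functions in $u_E$ is $2\pi\lambda^{2\lambda}e^{-2\lambda-2E}[1+O(M^2/\lambda)]$. Hence the constant is $1+O(M^2/\lambda)$.

The decay of Ai gives the last assertion. It also shows that the region $x\le X(\lambda^{-1/3})$ contributes $O(\lambda^{-1/3})$ to the matrix element. The interval $|q|\le\lambda^{-1/3}$ contributes the same order to the classical integral.

For $\lambda^{-1/3}\le q\le2\ell$ let $v=X'(q)=2q/(1+q^2)$ and $\Sigma=\int_0^qv^2dq$. The derivative of the action with respect to energy is $q$, and its second derivative is $O(q^3+q^{-1})$. Therefore

$$u_E(X(q))=2v^{-1/2}\big[\cos(\lambda\Sigma+Eq-\pi/4)+e_1\big],\qquad|e_1|\preceq\lambda^{-1}(q^3+q^{-3}).$$

Now $dx=v\,dq$ and $|G(X(q))|\le C(1+q)^{-1.8}$. The terms containing $e_1$ thus contribute $\preceq\lambda^{-1/3}+\lambda^{-1}\ell^{2.2}\preceq\lambda^{-1/3}$.

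The product of the two cosines gives the stated integral and a term with phase $2\lambda\Sigma$. One integration by parts bounds the latter by $\preceq\lambda^{-1/3}+\lambda^{-1}\ell^{1.2}$. ∎

### 3.3 Proof of the theorem

A shift of the time origin, with a change of sign of $\mu$ if necessary, makes $\vartheta=0$ and $\hat\mu\ge0$. Let $f_1(t)$ be $f(t/T)$ mollified over unit time. Then

$$U=g\mu(x)f_1(t)\cos\Omega t+U_1,\qquad|U_1|\preceq\lambda^{-1/2}\nu(x), \tag{12}$$

and $U$ vanishes outside $[-C,T+C]$. The proof uses only (12), unitarity of the evolution, the bound $|\mu|\le C\nu$, and the bounds on the derivatives of $\mu$. All time norms are taken over $t\ge-3\ell$.

**Approximate solution.** Let $\mu_\ell$ be $\mu$ cut off smoothly, so that it equals $\mu$ on $[-1,X(\ell)]$ and vanishes outside $[-2,X(\ell)+1]$. Define

$$w(q,t)=g\,\mu_\ell(X(q))f_1(t-q)\cos\Omega t,$$

which vanishes for $|q|\ge2\ell$. Because $X$ is even,

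$$\Phi_1(t):=\int w(q,t+q)\,dq=k_1f_1(t)\cos\Omega t,\qquad|k_1-g\hat\mu|\preceq\ell^{-0.8}. \tag{13}$$

Let $c_{\rm in}$, $D$ and $Y$ solve (3) with the phase $\Phi_1$. Put

$$\chi(q,t)=c_{\rm in}(t-q)\exp\Big(i\int_{-\infty}^qw(q',t-q+q')\,dq'\Big),\qquad S=w\chi.$$

Then

$$(\partial_t+\partial_q)\chi=iS,\qquad i\int S(q,t+q)\,dq=Y(t). \tag{14}$$

Write $\hat S(E,t)=\int e^{-iEq}S\,dq$, and let $\tilde S(E,z)$ be its transform in time. By (8), $\int\|\partial_q^jS(q,\cdot)\|_\sigma dq\preceq C_j(Kr_0)^j$. Hence

$$\|\hat S(E,\cdot)\|_\sigma\preceq C_j(Kr_0/|E|)^j\qquad\text{for }|\operatorname{Im}E|\le1/\ell. \tag{15}$$

Since $M=Kr_0\lambda^\eta$, the energies $|E|\ge M$ contribute negligibly. Define

$$b_t(E)=i\int_{-\infty}^te^{-iE(t-t')}\hat S(E,t')\,dt',$$

$$I_t[r]=c_0(t)\,r(E_n)+\int_{|E|\le M}r(E)b_t(E)\,d\rho(E).$$

The approximate solution is $\Psi(t)=I_t[u_E]$. It equals $\psi$ at $t=-3\ell$, and its residual is

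$$R=(i\partial_t-h+U)\Psi=U\Psi-\int_{|E|\le M}\hat S(E,t)u_E\,d\rho. \tag{16}$$

**Step 1: a general bound.** The time transform of $b_t(E)$ is $\tilde S(E,z)/(E-z)$. For any bounded function $r(E)$ with values in a Hilbert space, Plancherel's theorem and (11) give

$$\|I_t[r]\|_\sigma\preceq\sup_{|E|\le M}\|r(E)\|. \tag{17}$$

Here we used $\sup_E|\tilde S(E,z)|\le\int|\int e^{izt}S\,dt|\,dq$ and $\|c_0\|_\sigma\preceq1$.

**Step 2: the wave near the wall.** We claim that for $|q|\le2\ell$,

$$I_t[e^{iEq}]=\chi(q,t) \tag{18}$$

up to a negligible error in $\|\cdot\|_\sigma$.

By (15) the restriction $|E|\le M$ may be dropped. For $\operatorname{Im}z=\sigma$, the function $J(E)=e^{iEq}\tilde S(E,z)$ is entire. Write $d\rho$ as the jump of $m/2\pi i$ across the real axis, and move the two contours to $\operatorname{Im}E=\pm1/\ell$. The upper one crosses the pole at $E=z$.

On the new contours (7) shows that $m\mp i/2$ is negligible for $|E|\le2M$, since $\sqrt\lambda/\ell=\lambda^{1/5}$. Elsewhere it is polynomially bounded, and (15) applies. The measure $dE/2\pi$ corresponds in the same way to $m\equiv\pm i/2$. Subtracting the two formulas gives, up to a negligible error,

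$$\int\frac{J(E)\,d\rho}{E-z}=\frac1{2\pi}\int\frac{J(E)\,dE}{E-z}+\frac{iZ(z)}{1-Z(z)}J(z).$$

By the first part of (14), the first term on the right is the transform of $\chi(q,t)-c_{\rm in}(t-q)$.

By the second part, $iJ(z)=e^{izq}\tilde Y(z)$. Moreover $Y=(1-\mathcal Z)D$ and $c_{\rm in}-c_0=\mathcal ZD$. So the second term is the transform of $(c_{\rm in}-c_0)(t-q)$.

Adding $c_0(t)e^{iE_nq}=c_0(t-q)$ proves (18).

**Step 3: the residual.** Consider first the operator $U-g\mu_\ell f_1\cos\Omega t$ applied to $\Psi$.

- On $x>X(\ell)$ its norm is $\preceq\ell^{-1.8}\|\Psi(t)\|$.
- On $x<-1$ it is negligible, by Lemma 2 and (17).
- In between only $U_1$ remains. Its $\sigma$-norm is $\preceq\lambda^{-1/2}$, by (17) and Lemma 2 with $G$ a cut-off $\nu^2$.

Next, $\mu_\ell\Psi$ has a negligible component at energies $|E'|>2M$. To see this, let $P_1=1_{|h|\le M}$ and $P_2=1_{|h|>2M}$. For an operator $O$,

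$$hP_2OP_1=P_2[h,O]P_1+P_2OP_1h,$$

so that $\|P_2OP_1\|\le M^{-1}\|P_2[h,O]P_1\|$. The $j$-fold commutator of $h$ with $\mu_\ell$ is a polynomial in $\lambda^{-1}\partial_x$, with uniformly bounded coefficients supported in $x\ge-2$. It is uniformly bounded on the range of $P_1$ by local elliptic estimates. Thus $\|P_2\mu_\ell P_1\|\le C_jM^{-j}$.

For $|E'|\le2M$, Lemma 2, (17) and (18) give

$$\langle u_{E'},\mu_\ell\Psi\rangle=\int e^{-iE'q}\mu_\ell(X(q))\chi(q,t)\,dq,$$

with an error $\preceq\lambda^{-1/3}$ in $\|\cdot\|_\sigma$. Multiplication by $gf_1(t)\cos\Omega t$ turns the right side into $\hat S(E',t)$, except that $f_1(t)$ stands in place of $f_1(t-q)$. That difference costs $\preceq\ell^{0.2}/T\preceq\lambda^{-1/3}$. By (11) and (15), this term therefore cancels the integral in (16) to within $\preceq\lambda^{-1/3}$.

Let $\Delta=\sup_t\|\psi-\Psi\|$ over $[-3\ell,T+3\ell]$. Unitarity and the Cauchy–Schwarz inequality give

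$$\Delta\le\int\|R\|\,dt\preceq T^{1/2}\lambda^{-1/3}+T\ell^{-1.8}(1+\Delta)\preceq\lambda^{-1/12}+\lambda^{-1/25}(1+\Delta).$$

For small $\eta$ it follows that $\Delta\preceq\lambda^{-1/25}$.

**Step 4: the final state.** At $t=T+3\ell$, (14) gives $b_t(E)=e^{-iEt}\tilde Y(E)$. The continuum population of $\Psi$ is then $\int_{0<E\le M}|\tilde Y|^2d\rho$, and the energies above $M$ are negligible.

The ratio in (10) lies between $\tanh\pi s$ and $\coth\pi s$. So on $E>0$ the measure $\rho$ differs from $dE/2\pi$ by $O(1/\lambda)$ in total variation. Since $|\tilde Y|^2\preceq T$, the population equals the integral (4) for $\Phi_1$, to within $\preceq\lambda^{-1/2}$.

By (13), $\Phi_1$ differs from $\Phi$ with $k=g\hat\mu$ by $\preceq\lambda^{-0.24}$. By (9), replacing $\Phi_1$ by $\Phi$ costs $\preceq\lambda^{-0.048}$. The total error is $\preceq\lambda^{-1/25}$, which is at most $C\lambda^{-1/30}$ if $\eta$ is small enough. ∎

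### 3.4 Critical amplitudes

When many photons are needed, the early part of the process can be evaluated explicitly.

**Proposition.** *Let $\lambda\to\infty$ and $N\to\infty$ within (5), with $0\le k\le C\lambda^\eta$. Put $\xi(t)=kf(t/T)/N$. Fix $\tau,\xi_1>0$ with $\tau^2(1+\xi_1)<1$. Suppose that $t_1=2\pi\tau/\delta\le T$ and that $\xi\le\xi_1$ on $[0,t_1]$. Then*

$$\mathcal P\ge P_*-o(1),\qquad P_*=\frac{\delta}{2\pi^2}\int_0^{t_1}\arccos\frac1{\max(1,\xi(t))}\,dt,$$

*and $\mathcal P=P_*+o(1)$ if $t_1=T$.*

*Proof.* By causality, the solution for $t<t_1$ is unchanged if $\Phi$ is cut off smoothly just after $t_1$. For this phase Lemma 1 applies with $t_1$ in place of $T$ and $K=CN$. Both $B$ and $Q$ are then bounded, so the collision series converges uniformly in $\lambda$.

We have $\Phi(t+s/|E_n|)-\Phi(t)=-s\,\xi(t)\sin\Omega t+o(1)$. Insert this in the autocorrelation of $e^{i\Phi}c_0$ on $[0,t_1]$ and apply Lévy's continuity theorem. It shows that $E/|E_n|$ is asymptotically distributed as $\xi(t)\sin\Omega t-1$, with weight $\delta\,dt/2\pi$. For $c_0$ itself, $E/|E_n|$ concentrates at $-1$.

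Hence the positive-energy mass of $G_0$ is $P_*+o(1)$. Its mass outside $|E|\le(1+\xi_1+\epsilon_2)|E_n|$ tends to zero for every $\epsilon_2>0$. The second statement also holds for $e^{-L\delta t}G_0$, with $L$ fixed.

Now use (7) with $\operatorname{Im}z=L\delta$ and $|E_n|=\lambda\delta^2/2$. This gives

$$\|\mathcal ZG_0\|_{L^2(t<t_1)}\le C\exp\big(-2\pi L[(1+\xi_1)^{-1/2}-\tau]\big)+o(1).$$

Since $L$ is arbitrary, the left side tends to zero. By causality and $|Z|\le1$, so does the norm of every $\mathcal ZG_r$ on $t<t_1$. Thus $Y=G_0+o(1)$ in $L^2(t<t_1)$, which settles the case $t_1=T$.

In the general case, let $\theta(t)$ fall smoothly from 1 to 0 over $[t_1-\lambda^{1/4},t_1]$. Let $\Pi$ be a smooth energy multiplier rising from 0 at $E=0$ to 1 at $E=1$. Their commutator is $O(\lambda^{-1/4})$, and $\|Y\|\preceq1$ by (9). Therefore

$$\mathcal P^{1/2}\ge\|\theta\Pi Y\|\ge\|\Pi\theta Y\|-o(1)=P_*^{1/2}-o(1).\qquad∎$$

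**Short pulses.** Take $T=2\pi\tau/\delta$ and $N\to\infty$ with $N\le\lambda^{\eta/2}$. Suppose that

$$\frac\tau\pi\int_0^1\arccos\frac1{\max(1,\xi_*f(s))}\,ds=p$$

has a solution $\xi_*$ with $\tau^2(1+\xi_*)<1$. The left side is strictly increasing in $\xi_*$ where it is positive. For $\hat\mu\ne0$, (6) then gives

$$A_c(p)\sim\frac{\xi_*}{\Omega^2|\hat\mu|}\Big(1-\frac{n+\frac12}{\lambda}\Big)^2. \tag{19}$$

For example, with $f=\sin^22\pi s$ and $\tau=0.4$, the left side is at least $1/15$ at $\xi_*=4$. So (19) applies to $p=0.05$.

**Longer pulses.** Take the same envelope and $\delta T\ge9$. Choose $\tau=0.33$ and $k=8N/\sin^2(2\pi t_1/T)$. Then $\xi\le8$ on $[0,t_1]$, and $\xi\ge2$ on the second half of that interval. Hence $P_*\ge\tau/6=0.055$, while $k\le N(\delta T)^2/8$.

For $\hat\mu\neq0$, the five per cent threshold therefore lies inside the range (5), and (6) applies, whenever $N\to\infty$, $\delta T\ge9$ and $N(\delta T)^2\le\lambda^{\eta/2}$.

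### 3.5 Dipolar coupling

For $\mu=x$ we define the field, as is usual, by

$$-\Omega^{-2}\frac{d^2}{dt^2}\big[f(t/T)\cos(\Omega t+\vartheta)\big].$$

It differs from the field in (1) by $O(1/T)$ and leaves a free particle with no net drift or displacement. Put $\alpha(t)=-g(\lambda\Omega^2)^{-1}f(t/T)\cos(\Omega t+\vartheta)$.

The Kramers–Henneberger transformation [10] removes the field and replaces $V(x)$ by $V(x+\alpha)$. Before and after the pulse it is a constant phase. Taylor expansion gives the form (12), with $V'/\Omega^2$ in place of $\mu$ and an additional remainder $O(g^2\nu/\lambda)$.

The theorem thus holds for this coupling too. Since $V'(X)=-X''$,

$$\hat\mu_{\rm dip}=-\frac1\Omega\int\frac{2q\sin\Omega q}{1+q^2}\,dq=-\frac{2\pi e^{-\Omega}}{\Omega}. \tag{20}$$

### 3.6 Exponential coupling

Let $\mu=(x+a)e^{-(x+a)}$ with $a>0$. The case $a=2$ is used in [1]. Here $(1+q^2)\mu(X)=2e^{-a}(a+X)$. As a function of $\Omega>0$, $\hat\mu$ is therefore the bounded solution of

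$$\hat\mu-\hat\mu''=-4\pi e^{-a-\Omega}/\Omega,\qquad\hat\mu(0)=2\pi e^{-a}(a+\ln2).$$

Substitution verifies that

$$\hat\mu_{\exp}=2\pi e^{-a-\Omega}\beta(\Omega),\qquad\beta(\Omega)=a-\gamma-\ln\Omega-\int_0^\infty\frac{e^{-s}\,ds}{s+2\Omega},$$

where $\gamma$ is Euler's constant. For equal envelopes, and in the sense of (6),

$$\frac{A_c^{\exp}}{A_c^{\rm dip}}\simeq\frac{|\hat\mu_{\rm dip}|}{|\hat\mu_{\exp}|}=\frac{e^a}{\Omega\,|\beta(\Omega)|}. \tag{21}$$

This is the scaling parameter left undetermined in [1]. For $a=2$ and $\Omega=0.9$, the tabulated exponential integral gives $\beta\approx1.137$, and the ratio is about $7.2$.

The derivative of $\beta$ is $-2\int_0^\infty e^{-s}(s+2\Omega)^{-1}ds$, which is negative. So $\beta$ decreases from $a+\ln2$ to $-\infty$ and has exactly one zero $\Omega_*$. The integral lies between $1/(2\Omega+1)$ and $1/(2\Omega)$, which for $a=2$ gives $3.6<\Omega_*<3.7$.

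At $\Omega_*$ the exponential coupling gives $P_{\rm diss}\le\epsilon$ throughout the range (5). The dipolar coupling still reaches the threshold inside that range, by Section 3.4. Robustness therefore fails at this frequency.

## 4 Summary

For high levels of a deep Morse well, the dissociation probability is given by the scalar equation (3) with an error $O(\lambda^{-1/30})$. The coupling enters only through $k=\lambda A\Omega|\hat\mu|/2$. This proves, for these levels, the robustness observed in [1], determines the scale factor (21), and locates the one frequency at which the two couplings of [1] cannot be rescaled into each other. For short pulses the threshold is given explicitly by (19).

The result is asymptotic. The exponents were not optimised and the constants were not evaluated, so the error bound gives no numerical guarantee for NO over 300 cycles. Low levels, suddenly switched fields and rotation are not covered.
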